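\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp bounds for the intrinsic diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topping's inequality bounds the intrinsic diameter of a closed
$m$-dimensional submanifold of Euclidean space by a multiple of
$\int |H|^{m-1}$. We prove that for $m=3$ the optimal constant is
$1/(16\pi)$, the value given by long cylinders. We also find the optimal
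constant for surfaces with boundary. Both estimates hold for any topology
and codimension, and in every Cartan--Hadamard manifold. For $m\geq 4$ we
show that cylinders are not optimal.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Topping \cite{T08} says that every closed connected
$m$-manifold $M$ immersed in a Euclidean space satisfies
\begin{equation}\label{e:topping}
\diam(M)\;\leq\; C(m)\int_M |H|^{m-1}.
\end{equation}
Here $\diam(M)$ is the \emph{intrinsic} diameter, measured along paths in
$M$, and the mean curvature vector $H$ is the trace of the second
fundamental form. Capping off longer and longer pieces of the cylinder
$\Sph^{m-1}\times\R$ shows that $C(m)$ is at least
\begin{equation}\label{e:cyl}
c_m\;:=\;\frac{1}{(m-1)^{m-1}\,|\Sph^{m-1}|}\,.
\end{equation}

To our knowledge the best constant in \eqref{e:topping} has not been found
for any $m\geq2$. We determine it for $m=3$, where it equals
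$c_3=1/(16\pi)$. Euclidean space can be replaced by any Cartan--Hadamard
manifold, that is, any complete simply connected manifold of nonpositive
sectional curvature. All manifolds and immersions below are smooth, and none
is assumed to be orientable.

\begin{theorem}\label{t:main}
If $M$ is a closed connected three-manifold immersed in a Cartan--Hadamard
manifold of any dimension, then
\begin{equation}\label{e:main}
\diam(M)\;\leq\;\frac1{16\pi}\int_M|H|^2 .
\end{equation}
\end{theorem}

In dimension two the method also allows a boundary.

\begin{theorem}\label{t:surf}
If $M$ is a compact connected surface immersed in a Cartan--Hadamard manifold
of any dimension, then
\begin{equation}\label{e:surf}
\diam(M)\;\leq\;\frac12\left(\int_M|H|+|\partial M|\right),
\end{equation}
where $|\partial M|$ is the length of the boundary. If $M$ is closed, then
\begin{equation}\label{e:closed}
\diam(M)\;\leq\;\frac14\int_M|H| .
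\end{equation}
\end{theorem}

An $m$-dimensional minimal submanifold of the unit sphere has $|H|=m$ in the
surrounding Euclidean space. This gives:

\begin{corol}
Let $M$ be a closed connected $m$-manifold minimally immersed in a unit
sphere of any dimension. Then $\vol(M)\geq\frac{16\pi}{9}\diam(M)$ if $m=3$,
and $\vol(M)\geq2\diam(M)$ if $m=2$.
\end{corol}

The theorems cannot be improved in two respects. The constants in
\eqref{e:main} and \eqref{e:surf} are optimal, already in $\R^4$ and $\R^2$
respectively (Section \ref{s:opt}). Also, the statement that the cylinder
gives the best constant has no analogue in higher dimensions. In Section
\ref{s:high} we construct, for each $m\geq4$, embedded spheres in $\R^{m+1}$
for which \eqref{e:topping} fails with $C(m)=c_m$.

We do not find the best constant in \eqref{e:topping} when $m\geq4$. Nor do
we find it when $m=2$, although \eqref{e:closed} places it between
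$1/(2\pi)$ and $1/4$. The value obtained in \cite{T08} is $16/\pi$ in our
normalisation of $H$.

Inequality \eqref{e:topping} grew out of Simon's estimate for the extrinsic
diameter \cite{Simon}. It has been extended to curved ambient spaces and to
submanifolds with boundary in \cite{WZ,Paeng,M20,FS,CMK}, and to varifolds in
\cite{MS}, without sharp constants. For the \emph{extrinsic} diameter of
closed surfaces in $\R^3$, Topping conjectured in \cite{T98} that the
cylinder gives the best constant. He recently proved this for embedded
surfaces, together with a sharp version for surfaces with boundary
\cite{T26}, and Miura has treated immersed surfaces \cite{M26}. The extrinsic
diameter can be far smaller than the intrinsic one, so those results do not
imply Theorem \ref{t:surf}. When $H=0$, inequality \eqref{e:surf} bounds the
intrinsic diameter by half the boundary length; compare the conjecture in
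\cite{M20}.

Our proof pairs the first variation formula with the solution $u$ of an
auxiliary Poisson equation, a device used with the Bianchi identity in
\cite{DT}. For $m=3$ we take the vector field $(x-y)/|x-y|^2$, with which
Simon \cite{Simon} proved the Li--Yau inequality \cite{LY}, and average it
over the points $y$ on the level set of $u$ through $x$. Level sets of
Green's functions were used to obtain an optimal constant in \cite{T97}, and
two-point vector fields appear in the isoperimetric estimates of
\cite{LSY,Stone}. The new point is that, when the average is taken with
respect to the flux of $\nabla u$, the derivatives across the level sets
combine into a single Hessian on the product space. Convexity of the distance
function then controls them with no loss.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Until Subsection \ref{ss:end}, $M$ is any compact connected manifold of
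dimension $m\geq2$, possibly with boundary, immersed in a Cartan--Hadamard
manifold $N$. We omit the immersion from the notation. With $\nu$ the outward
conormal, every smooth vector field $X$ of $N$ along $M$ satisfies
\begin{equation}\label{e:firstvar}
\int_M\Div_MX=-\int_M\langle H,X\rangle+\int_{\partial M}\langle X,\nu\rangle .
\end{equation}

Let $r(x,y)$ be the distance in $N$ and put $Q=r^2/2$, a smooth function on
$N\times N$. We write $\nabla_1,\nabla_2$ for derivatives in the two
variables and $\nabla^2$ for the Hessian on $N\times N$. Thus, for
$w=(w_1,w_2)$,
\[
\nabla^2\Phi(w,w)=\nabla_1^2\Phi(w_1,w_1)+2\nabla_1\nabla_2\Phi(w_1,w_2)
+\nabla_2^2\Phi(w_2,w_2).
\]
The curvature of $N$ enters only through the Hessian comparison theorem and
the convexity of $r$ on $N\times N$ (see \cite{BGS}). These give
\begin{equation}\label{e:CH}
\nabla_1^2Q(v,v)\geq|v|^2,\qquad
\nabla^2Q\geq0,\qquad
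r^2\,\nabla^2Q(w,w)\geq dQ(w)^2 .
\end{equation}
We also have $|\nabla_1Q|=r$, and $\nabla^2Q(w,w)=|w_1-w_2|^2$ on the
diagonal.

\subsection{The Poisson equation}
Fix distinct interior points $p,q\in M$ and let $u$ solve
\[
\left\{
\begin{aligned}
-\Delta u&=\delta_p-\delta_q&&\text{in }M,\\
\partial_\nu u&=0&&\text{on }\partial M .
\end{aligned}
\right.
\]
This is a difference of two Green's functions. It is smooth on
$M\setminus\{p,q\}$, and it tends to $+\infty$ at $p$ and to $-\infty$ at
$q$. The function $\psi:=|\nabla u|$ is integrable, since it is
$O(\dist^{1-m})$ at the poles. For every Lipschitz function $f$ on $M$ we
have
\[
\int_M\langle\nabla u,\nabla f\rangle=f(p)-f(q).
\]
The choice $f=\dist_M(\cdot,q)$ yields
\begin{equation}\label{e:dist}
\dist_M(p,q)\leq\int_M\psi ,
\end{equation}
so it will be enough to estimate $\int_M\psi$. The choice $f=G(u)$, where
$G'=g\in C_c^\infty(\R)$, yields
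\begin{equation}\label{e:flux}
\int_M g(u)\,\psi^2=\int_\R g .
\end{equation}
We write $\nabla u=\psi n$, where $n$ is a measurable unit tangent field on
$M$, chosen arbitrarily where $\psi=0$. Subscripts $x,y$ denote evaluation at
a point.

\subsection{A two-point identity}
For $0<\delta\leq1$ let $\eta\geq0$ be a smooth even function of integral one
supported in $[-\delta,\delta]$. For $T>1$ let $\chi\in C_c^\infty(\R)$
satisfy $0\leq\chi\leq1$, $|\chi'|\leq1$ and $\chi=1$ on $[-T,T]$. Set
\[
\kappa(s,t)=\eta(s-t)\chi(s)\chi(t),\qquad K(x,y)=\kappa(u(x),u(y)).
\]
Then $K$ is smooth, symmetric and nonnegative on $M\times M$, and it vanishes
when either variable is near $p$ or $q$. By \eqref{e:flux},
\begin{equation}\label{e:mass}
\int_MK(x,y)\,\psi_y^2\,dy\leq1\qquad\text{for every }x\in M .
\end{equation}
Given a smooth symmetric function $\Phi$ on $N\times N$, define
\begin{equation}\label{e:X}
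X(x)=\int_MK(x,y)\,\psi_y^2\,\nabla_1\Phi(x,y)\,dy .
\end{equation}
Let $\tr'$ denote the trace over the orthogonal complement of $n_x$ in
$T_xM$. All double integrals are over $M\times M$ unless stated otherwise.

\begin{lemma}\label{l:identity}
With $w=(\psi_yn_x,\ \psi_xn_y)$ we have
\begin{equation}\label{e:identity}
\int_M\Div_MX=\iint K\Big(\psi_y^2\tr'\nabla_1^2\Phi
+\tfrac12\nabla^2\Phi(w,w)\Big)+E ,
\end{equation}
where $E\to0$ as $T\to\infty$ with $\Phi$ and $\eta$ fixed.
\end{lemma}

\begin{proof}
Differentiating \eqref{e:X},
\[
\Div_MX(x)=\int_MK\psi_y^2\tr_{T_xM}\nabla_1^2\Phi\,dy
+\int_M\partial_s\kappa\;\psi_y^2\,\langle\nabla_1\Phi,\nabla u_x\rangle\,dy,
\]
where the derivatives of $\kappa$ are evaluated at $(u(x),u(y))$. Write
$\partial_s\kappa=(\partial_s+\partial_t)\kappa-\partial_t\kappa$. Since $u$
is harmonic away from the poles,
\[
\partial_t\kappa\;\psi_y^2=\Div_y(K\nabla u_y).
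\]
We integrate by parts in $y$. The Neumann condition removes the boundary
term, and so
\[
-\int_M\partial_t\kappa\;\psi_y^2\,\langle\nabla_1\Phi,\nabla u_x\rangle\,dy
=\int_MK\,\nabla_1\nabla_2\Phi(\nabla u_x,\nabla u_y)\,dy .
\]
Integration in $x$ now gives
\begin{multline*}
\int_M\Div_MX=\iint K\psi_y^2\tr'\nabla_1^2\Phi\\
+\iint K\Big(\psi_y^2\,\nabla_1^2\Phi(n_x,n_x)
+\psi_x\psi_y\,\nabla_1\nabla_2\Phi(n_x,n_y)\Big)+E,
\end{multline*}
with
\[
E=\iint(\partial_s+\partial_t)\kappa\;\psi_y^2\,
\langle\nabla_1\Phi,\nabla u_x\rangle .
\]
Because $K$ and $\Phi$ are symmetric, exchanging $x$ and $y$ shows that
\[
\iint K\psi_y^2\,\nabla_1^2\Phi(n_x,n_x)
=\iint K\psi_x^2\,\nabla_2^2\Phi(n_y,n_y).
\]
Replacing the left-hand side by the mean of the two sides produces
\eqref{e:identity}.

Finally, $(\partial_s+\partial_t)\kappa
=\eta(s-t)\big(\chi'(s)\chi(t)+\chi(s)\chi'(t)\big)$. This is at most
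$2\eta(s-t)$ in absolute value and vanishes for $|s|<T-1$. By \eqref{e:flux},
\[
|E|\leq2\max_{M\times M}|\nabla_1\Phi|\int_{\{|u|\geq T-1\}}\psi ,
\]
which tends to zero because $\psi$ is integrable.
\end{proof}

\subsection{Concentration on the diagonal}
The integral of $\psi$ is recovered from \eqref{e:identity} as follows.

\begin{lemma}\label{l:diag}
Let $k:[0,\infty)\to[0,\infty)$ be continuous and put
$k_\eps(r)=\eps^{1-m}k(r/\eps)$. Let $b\geq0$ be measurable on $M\times M$.
Assume that $b$ is continuous near $(x,x)$ for almost every $x$ with
$\psi_x>0$. Then
\[
\liminf_{\eps\to0}\,\liminf_{\delta\to0}\,\liminf_{T\to\infty}
\iint K\,b\,k_\eps(r)
\;\geq\;\int_{\R^{m-1}}k(|\zeta|)\,d\zeta
\int_{\{\psi>0\}}\frac{b(x,x)}{\psi_x}\,dx .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to bound the lower limit of the integral in $y$
for a fixed interior point $x\neq p,q$ such that $\psi_x>0$ and $b$ is
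continuous near $(x,x)$.

On a small neighbourhood $U$ of $x$ take coordinates $(t,\xi)\in I\times B$
with $t=u$ and $\xi(x)=0$, such that the vectors $\partial/\partial\xi_i$ are
orthonormal at $x$. The volume element is $j\,dt\,d\xi$ with $j(x)=1/\psi_x$.
Discard the nonnegative contribution of $M\setminus U$. For large $T$ we have
$K=\eta(u(x)-t)$ on $U$. So, as $\delta\to0$, the integral over $U$ tends to
\[
\int_Bb(x,y_\xi)\,k_\eps\big(r(x,y_\xi)\big)\,j(y_\xi)\,d\xi ,
\qquad y_\xi:=(u(x),\xi).
\]
The immersion is isometric, so $r(x,y_\xi)/|\xi|\to1$ as $\xi\to0$.
Substitute $\xi=\eps\zeta$ and apply Fatou's lemma once more. The lower limit
as $\eps\to0$ is at least
$b(x,x)\,\psi_x^{-1}\int_{\R^{m-1}}k(|\zeta|)\,d\zeta$.
\end{proof}

\subsection{Proof of \eqref{e:main}}\label{ss:end}
Now let $M$ be closed and $m=3$. For $\eps>0$ put
\[
\rho=\sqrt{r^2+\eps^2},\qquad\Phi=\log\rho .
\]
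Then
\[
d\Phi=\frac{dQ}{\rho^2},\qquad
\nabla^2\Phi=\frac{\nabla^2Q}{\rho^2}-\frac{2\,dQ\otimes dQ}{\rho^4}.
\]
Split the vector $z=\nabla_1Q(x,y)$, which has length $r$, orthogonally as
\[
z=z'+a(x,y)\,n_x+z^\perp ,
\]
with $z'\in T_xM$ orthogonal to $n_x$, and $z^\perp$ normal to $M$.

The trace $\tr'$ runs over two directions. The first inequality in
\eqref{e:CH} therefore gives
\begin{equation}\label{e:along}
\tr'\nabla_1^2\Phi\;\geq\;\frac2{\rho^2}-\frac{2|z'|^2}{\rho^4}
=\frac{2\big(\eps^2+a(x,y)^2+|z^\perp|^2\big)}{\rho^4}.
\end{equation}
Next, $dQ(w)=\psi_ya(x,y)+\psi_xa(y,x)$. The other two inequalities in
\eqref{e:CH} give $\rho^2\nabla^2Q(w,w)\geq dQ(w)^2$, whence
\begin{equation}\label{e:across}
\tfrac12\nabla^2\Phi(w,w)\;\geq\;-\frac{dQ(w)^2}{2\rho^4}
\;\geq\;-\frac{\psi_y^2\,a(x,y)^2+\psi_x^2\,a(y,x)^2}{\rho^4}.
\end{equation}
The two terms on the right of \eqref{e:across} have the same integral against
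$K$. Together they cancel the term containing $a$ in \eqref{e:along}, and
Lemma \ref{l:identity} leaves us with
\begin{equation}\label{e:lower}
\int_M\Div_MX\;\geq\;\iint K\psi_y^2\,
\frac{2\eps^2+2|z^\perp|^2}{\rho^4}+E .
\end{equation}
On the other hand, $H$ is normal to $M$. So \eqref{e:firstvar} and Young's
inequality show that
\begin{equation}\label{e:upper}
\begin{aligned}
\int_M\Div_MX&=-\iint K\psi_y^2\,\frac{\langle H_x,z^\perp\rangle}{\rho^2}\\
&\leq\iint K\psi_y^2\left(\frac{|H_x|^2}8+\frac{2|z^\perp|^2}{\rho^4}\right).
\end{aligned}
\end{equation}
Comparing \eqref{e:lower} with \eqref{e:upper} and using \eqref{e:mass}, we
obtain
\[
\iint K\psi_y^2\,\frac{2\eps^2}{(r^2+\eps^2)^2}
\;\leq\;\frac18\int_M|H|^2+|E| .
\]
Apply Lemma \ref{l:diag} with $b=\psi_y^2$ and $k(r)=2(1+r^2)^{-2}$, whose
integral over $\R^2$ is $2\pi$. The error $E$ disappears in the innermost
limit, and we conclude that
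\[
2\pi\int_M\psi\;\leq\;\frac18\int_M|H|^2 .
\]
By \eqref{e:dist} this proves \eqref{e:main}, since $p$ and $q$ were
arbitrary. \qed

\begin{remark}
We never use that $M$ is embedded, or that the level sets of $u$ are
connected. Distinct sheets of $M$ that come close in $N$ only add nonnegative
terms, which are discarded in Lemma \ref{l:diag}. This is why the argument
controls the intrinsic distance.
\end{remark}

\section{Proof of Theorem \ref{t:surf}}

Let $m=2$. We keep the notation of Section \ref{s:proof} but now take
$\Phi=\rho$. By \eqref{e:CH},
\begin{equation}\label{e:convex}
\nabla^2\Phi=\frac{\nabla^2Q}{\rho}-\frac{dQ\otimes dQ}{\rho^3}
\;\geq\;\frac{\eps^2}{\rho^3}\,\nabla^2Q\;\geq\;0 .
\end{equation}
Moreover $|\nabla_1\Phi|\leq1$, so $|X|\leq1$ by \eqref{e:mass}. Let $\tau$
be a unit tangent field on $M$ orthogonal to $n$. Dropping the nonnegative
term $\nabla^2\Phi(w,w)$ in Lemma \ref{l:identity} and using
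\eqref{e:firstvar}, we find
\begin{equation}\label{e:base}
\iint K\psi_y^2\,\nabla_1^2\Phi(\tau_x,\tau_x)
\;\leq\;\int_M|H|+|\partial M|+|E| .
\end{equation}
Observe that $\eps^2/\rho^3=k_\eps(r)$ for $k(r)=(1+r^2)^{-3/2}$, and that
$\int_\R k(|\zeta|)\,d\zeta=2$.

\subsection{Proof of \eqref{e:surf}}
By \eqref{e:CH} and \eqref{e:convex} we have
$\nabla_1^2\Phi(\tau_x,\tau_x)\geq k_\eps(r)$. Lemma \ref{l:diag} with
$b=\psi_y^2$ turns \eqref{e:base} into
\[
2\int_M\psi\;\leq\;\int_M|H|+|\partial M| .
\]
Interior points are dense in $M$, so \eqref{e:surf} follows from
\eqref{e:dist}. \qed

\subsection{Proof of \eqref{e:closed}}
When $M$ is closed, the regular level sets $\Gamma_t=\{u=t\}$ consist of
closed curves, and this gains a factor of two.

The map $u:M\setminus\{p,q\}\to\R$ is proper. Its regular values therefore
form an open set, which has full measure by Sard's theorem. Let $W$ be the
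preimage of this set. By the coarea formula, $\psi=0$ almost everywhere
outside $W$. Over each maximal interval of regular values $u$ is a trivial
fibration, so we can choose $\tau$ to be continuous on $W$, even if $M$ is
not orientable.

For regular values $s$ and $t$ we have
\[
\int_{\Gamma_s}\int_{\Gamma_t}\nabla_1\nabla_2\Phi(\tau_x,\tau_y)=0 ,
\]
because the inner integrand is the derivative of a function along the closed
curves of $\Gamma_t$. Applying the coarea formula in both variables,
\begin{equation}\label{e:mixed}
\iint K\,\psi_x\psi_y\,\nabla_1\nabla_2\Phi(\tau_x,\tau_y)=0 .
\end{equation}
Set $w'=(\psi_y\tau_x,\ -\psi_x\tau_y)$. Symmetry in $x$ and $y$, together
with \eqref{e:mixed} and \eqref{e:convex}, gives
\[
\iint K\psi_y^2\,\nabla_1^2\Phi(\tau_x,\tau_x)
=\frac12\iint K\,\nabla^2\Phi(w',w')
\;\geq\;\iint K\,b\,k_\eps(r),
\]
where $b=\frac12\nabla^2Q(w',w')\geq0$. This function is continuous on
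$W\times W$, and for $x\in W$ it satisfies
\[
b(x,x)=\tfrac12|2\psi_x\tau_x|^2=2\psi_x^2 .
\]
Lemma \ref{l:diag} and \eqref{e:base} now yield $4\int_M\psi\leq\int_M|H|$.
By \eqref{e:dist} this proves \eqref{e:closed}. \qed

\section{Optimality of the constants}\label{s:opt}

\begin{proof}[Optimality of \eqref{e:main} and \eqref{e:surf}]
Close the cylinder $\Sph^2\times[0,L]\subset\R^4$ smoothly with two caps that
do not depend on $L$. The resulting hypersurface has diameter at least $L$.
On the cylinder $|H|=2$, so $\int|H|^2=16\pi L+O(1)$. Letting $L\to\infty$
shows that $1/(16\pi)$ cannot be lowered.

For \eqref{e:surf}, add two smooth caps, again independent of $L$, to the
short sides of the rectangle $[0,L]\times[0,1]\subset\R^2$. This domain has
$H=0$, diameter at least $L$, and boundary length $2L+O(1)$. Hence $1/2$
cannot be lowered.
\end{proof}

Some condition on the ambient manifold is needed as well, as the totally
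geodesic subspheres of a round sphere show.

\section{Counterexamples in dimensions $m\geq4$}\label{s:high}

From dimension four on, the cylinder is unstable for the quotient of the two
sides of \eqref{e:topping}. Recall the constant $c_m$ from \eqref{e:cyl}.

\begin{propos}\label{p:high}
For every $m\geq4$ there is an embedded $m$-sphere $M\subset\R^{m+1}$ with
\[
\diam(M)>c_m\int_M|H|^{m-1}.
\]
\end{propos}

\begin{proof}
Put $\ell=m-1\geq3$ and fix a small $t>0$. Consider the hypersurface of
revolution whose profile, parametrised by arclength $s$, has radius
$R(s)=1+t\sin s$ and height $h(s)$, where $h'=\sqrt{1-R'^2}$. Its principal
curvatures are $h'/R$, with multiplicity $\ell$, and $-R''/h'$. The integral
of $|H|^\ell$ per unit length of the profile is therefore
\[
e(s)=|\Sph^\ell|\left(\ell h'-\frac{RR''}{h'}\right)^{\ell}.
\]
Expanding in $t$,
\[
c_m\,e(s)=1+t\sin s
+t^2\left(\sin^2s-\frac\ell2\cos^2s+\frac{\ell-1}{2\ell}\sin^2s\right)+O(t^3).
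\]
The average of $c_me$ over a period is thus
\[
\theta=1-\frac{\ell^2-3\ell+1}{4\ell}\,t^2+O(t^3).
\]
Since $\ell\geq3$, we have $\theta<1$ when $t$ is small.

Now take $i$ full periods and close the two ends smoothly with rotationally
symmetric caps. By periodicity the caps can be chosen independently of $i$.
Any path in the resulting sphere $M$ that joins its two poles is at least as
long as the profile, so $\diam(M)\geq2\pi i$. On the other hand,
\[
c_m\int_M|H|^{m-1}=2\pi i\,\theta+O(1).
\]
The proposition follows by taking $i$ large.
\end{proof}

\end{document}
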